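\documentclass[reqno,english]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}{\operatorname{def}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title{A short proof for long cycles in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_{c,n}$ be the length of a longest cycle in $G(n,c/n)$. Anastos proved that for $c\geq 20$ the ratio $L_{c,n}/n$ tends a.s.\ to a continuous function of $c$ and that, with high probability, all lengths slightly below $L_{c,n}$ are cycle lengths and no path is much longer than $L_{c,n}$. We give a short, self-contained proof of this theorem, with better bounds in the last two statements. We replace the strong $4$-core by a set that maximizes $2|S|-|N(S)|$, and we obtain the longest cycle by studying the effect of adding or deleting one edge.
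\end{abstract}

\maketitle

\section{Introduction}
Write $L(G)$ for the length of a longest cycle of a graph $G$, and $L_{c,n}$ for this length in the binomial random graph $G(n,p)$, $p=c/n$. Settling a conjecture of Erd\H{o}s, Ajtai, Koml\'os and Szemer\'edi \cite{AKS} showed that $L_{c,n}$ is w.h.p.\footnote{With high probability, that is, with probability tending to $1$ as $n\to\infty$.} linear in $n$ for every $c>1$; see also Fernandez de la Vega \cite{Vega}. For large $c$, the proportion of vertices missed by a longest cycle was bounded with increasing precision by Bollob\'as \cite{Bol}, by Bollob\'as, Fenner and Frieze \cite{BFF} and by Frieze \cite{Fri}, who found its asymptotic value $(1+c)e^{-c}$ as $c\to\infty$. Anastos and Frieze \cite{AF} proved that $L_{c,n}/n$ converges when $c$ is a sufficiently large constant, and Anastos \cite{Ana} extended this to all $c\geq 20$. The structural results of \cite{Ana} have since been used to study Hamiltonian completion numbers \cite{AA} and to prove a central limit theorem for $L_{c,n}$ \cite{AEKP}.

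Let $L^P_{c,n}$ be the length of a longest path in $G(n,c/n)$. This note gives a short proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $G\sim G(n,c/n)$.
\begin{itemize}
\item[(a)] There is a continuous $f:[0,\infty)\to[0,1]$ such that, for every constant $c\geq 20$, almost surely $L_{c,n}/n\to f(c)$.
\item[(b)] If $20\leq c\leq 0.4\log n$ then w.h.p.\ $G$ contains cycles of all the lengths $L(G)-i$, $0\leq i\leq n/1000$.
\item[(c)] If $20\leq c\leq 0.4\log n$ then w.h.p.\ $|L_{c,n}-L^P_{c,n}|\leq (32\log n)/c$.
\end{itemize}
\end{theorem}

The main theorem of \cite{Ana} is the same statement with $0.1c^3e^{-c}n$ in place of $n/1000$ and $(2000\log n)/c+1$ in place of $(32\log n)/c$. As $0.1c^3e^{-c}<2\cdot 10^{-6}$ for $c\geq 20$, it is contained in Theorem \ref{thm:main}.

We keep the general plan of \cite{AF,Ana}. One isolates a small exceptional set of vertices, covers as much of it as possible by paths, and shows that a cycle need not miss any further vertex. In those papers the exceptional set comes from a peeling process based on degrees, and the main work is to find the cycle. In \cite{Ana}, where the peeling leaves the \emph{strong $4$-core}, this is done by setting aside a random set of edges, building an almost spanning $2$-matching by two applications of the Tutte--Berge formula, proving that P\'osa sets are large by density estimates, and finally merging paths with the reserved edges.

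Two changes make these steps unnecessary. First, our exceptional set $R$ maximizes $2|S|-|N(S)|$ among the sets $S$ that are not too large. Its maximality says exactly that the other vertices have the expansion required by P\'osa's lemma \cite{Posa}. Second, we do not construct the cycle. We consider the cycles of the complete graph that have the desired form and use as few non-edges of $G$ as possible. If this number of non-edges is positive then rotations give $0.0369n^2$ pairs whose addition lowers it, and the same rotations show that at most $0.729n$ edges lie on all the optimal cycles. Since $0.0369n^2p>0.729n$, an exact identity for $G(n,p)$ shows that this situation is exponentially unlikely. The error probability is small enough for us to get (b) simply by deleting vertices.

Removing a poorly expanding set in order to obtain an expander is a standard device (see \cite{Kri}), and the supermodularity that we use is classical in matching theory \cite{LP}. Our counting identity is a relative of the Margulis--Russo formula, and the way we use it is a one-edge version of the coloring argument of Fenner and Frieze \cite{FF}. Another version of that argument is used in \cite{AF}, where it needs $c\geq 10^6$. The upper bound by path covers, its local approximation and the restriction on the pivots of rotations are taken from \cite{AF,Ana}, and joining paths by artificial edges is also done in \cite{Ana}.

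In Section \ref{sec:critical} we define $R$ and prove its basic properties. In Section \ref{sec:length} we state an exact formula for $L(G)$ and deduce parts (b) and (c) of Theorem \ref{thm:main}. Part (a) is deduced in Section \ref{sec:limit}, and the formula is proved in Section \ref{sec:proof}. The first moment calculations are in Appendix \ref{sec:app}.

\section{Preliminaries and Notation}
For $S\subseteq V(G)$ we write $N(S)$ for the set of vertices outside $S$ with a neighbor in $S$, and $N[S]=S\cup N(S)$. An edge \emph{meets} $S$ if it has an endpoint in $S$. A \emph{path system} is a possibly empty set of vertex disjoint paths of $G$, where a path may consist of one vertex. Throughout, $\epsilon=10^{-4}$, $p=c/n$, logarithms are natural, $n$ is sufficiently large, and the constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

We use three textbook facts. For the first two see \cite[Chapter 2]{JLR}, and for the third see \cite[Chapter 2]{Hof}.

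\begin{lemma}\label{lem:tools}
Let $G\sim G(n,c/n)$ and $t>0$.
\begin{itemize}
\item[(a)] If $X$ is binomial then $\Pr(X\leq \E X-t)\leq e^{-t^2/(2\E X)}$.
\item[(b)] If changing the edges at one vertex changes the graph parameter $g$ by at most $d$, then $\Pr(|g(G)-\E g(G)|\geq t)\leq 2e^{-t^2/(2nd^2)}$.
\item[(c)] For fixed $c$ and $r$, the rooted ball of radius $r$ around vertex $1$ of $G$ converges in distribution to the first $r$ generations of a Galton--Watson tree with offspring distribution $\mathrm{Poisson}(c)$.
\end{itemize}
\end{lemma}

\section{Critical sets}\label{sec:critical}
Let $G$ be a graph on $n$ vertices. The \emph{deficiency} of $S\subseteq V(G)$ is
$$\df(S)=2|S|-|N(S)|=3|S|-|N[S]|.$$
Since $N[X\cup Y]=N[X]\cup N[Y]$ and $N[X\cap Y]\subseteq N[X]\cap N[Y]$, we have
\begin{equation}\label{eq:super}
\df(X\cup Y)+\df(X\cap Y)\geq \df(X)+\df(Y).
\end{equation}
Call $S$ \emph{critical} if all its proper subsets have strictly smaller deficiency. We let $R=R(G)$ be the union of all critical sets of size at most $n/10$.

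\begin{observation}\label{obs:R}
If $X$ is critical, $|X|\leq n/10$, and $\df(X)\geq \df(Y)$ whenever $|Y|\leq n/5$, then $X=R(G)$.
\end{observation}
Indeed, let $S$ be critical with $|S|\leq n/10$. By \eqref{eq:super}, $\df(S\cap X)\geq \df(S)+\df(X)-\df(S\cup X)\geq \df(S)$, and so $S\subseteq X$.

Call a set $S$ \emph{linked} if it becomes connected when we join every two of its vertices that are at distance at most $2$ in $G$. In that case $N[S]$ induces a connected subgraph of $G$. The maximal linked subsets of $R$ are the \emph{clusters} of $G$. They partition $R$, and the sets $N[K]$ of distinct clusters $K$ are disjoint. Finally, we say that $G$ is \emph{expanding} if
$$\df(S)<0\quad\text{ whenever }\quad \epsilon n\leq |S|\leq 0.272n.$$

\begin{lemma}\label{lem:R}
Let $G$ be expanding.
\begin{itemize}
\item[(a)] $|R|<\epsilon n$ and every cluster is critical.
\item[(b)] $|N[S]\setminus N[R]|\geq 3|S|$ for every $S\subseteq V(G)\setminus R$ with $|S|\leq 0.2719n$.
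\item[(c)] There is a set $W$ of at most $3\epsilon n$ vertices such that deleting a vertex outside $W$, or an edge not contained in $W$, changes neither $R(G)$ nor the set of edges that meet it.
\end{itemize}
\end{lemma}
\begin{proof}
Among the sets of size at most $0.272n$ let $d$ be the largest deficiency, and call those that attain it \emph{extremal}. As $d\geq\df(\emptyset)=0$, extremal sets have size less than $\epsilon n$. A smallest extremal set is critical, so it equals $R$ by Observation \ref{obs:R}. If $X$ is a proper subset of a cluster $K$ then $\df(K)-\df(X)=\df(R)-\df((R\setminus K)\cup X)>0$. This proves (a). Part (b) is the inequality $\df(R\cup S)\leq \df(R)$.

By \eqref{eq:super} the union of two extremal sets is extremal. Hence some extremal set $R^+$ contains all the others. Let $W=N[R^+]$, so that $|W|=3|R^+|-d\leq 3\epsilon n$. A deletion as in (c) removes no edge that meets $R^+$, so it preserves the deficiency of every subset of $R^+$. Any other set of size at most $0.272n$ had deficiency at most $d-1$, and the deletion raises a deficiency by at most $1$. Thus $R$ satisfies the hypotheses of Observation \ref{obs:R} in the new graph.
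\end{proof}

The next lemma lists the estimates that we need for the random graph. It is proved in Appendix \ref{sec:app}. We allow $c$ to be slightly smaller than $20$ because we will later delete some vertices.

\begin{lemma}\label{lem:random}
Let $G\sim G(n,c/n)$, $19.95\leq c\leq \log n$. With probability $1-e^{-\Omega(n)}$,
\begin{itemize}
\item[(P1)] $G$ is expanding;
\item[(P2)] no set of at most $3\epsilon n$ vertices spans more than $\epsilon cn$ edges;
\item[(P3)] $|E(G)|\geq p\binom n2-\epsilon cn$.
\end{itemize}
Moreover, for $1\leq s\leq \epsilon n$ the expected number of linked critical sets of size $s$ is at most $ne^{-cs/4}$.
\end{lemma}

Summing the last bound over $s>(16\log n)/c$ and using Lemma \ref{lem:R}(a) gives, in the same range of $c$,
\begin{equation}\label{eq:clusters}
\Pr\big(\text{some cluster has more than $(16\log n)/c$ vertices}\big)=O(n^{-3}).
\end{equation}

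\section{Identifying the length of a longest cycle}\label{sec:length}

\begin{notation}
For $X\subseteq V(G)$ let $\phi(X)$ be the least number of vertices of $X$ left uncovered by a path system that has no endpoint in $X$.
\end{notation}

From such a system we may discard the edges that do not meet $X$, and then the isolated vertices. So $\phi(X)$ depends only on the edges that meet $X$, and it is attained by a system inside $N[X]$. Clearly $\phi(X)\leq |X|$.

\begin{lemma}\label{lem:upper}
Let $G$ be expanding.
\begin{itemize}
\item[(a)] $\phi(R)=\sum_K\phi(K)$, where the sum is over the clusters.
\item[(b)] $L(G)\leq n-\phi(R)$.
\item[(c)] If every cluster has at most $r$ vertices, then a path system with $j$ paths covers at most $n-\phi(R)+2jr$ vertices.
\end{itemize}
\end{lemma}
\begin{proof}
A path system misses at least $\phi(K)$ vertices of each cluster $K$ that contains none of its endpoints. Conversely, optimal systems inside the disjoint sets $N[K]$ together form a system with no endpoint in $R$. This gives (a), and also (c), because $j$ paths have endpoints in at most $2j$ clusters. For (b), consider a cycle of $G$. If one of its edges does not meet $R$, then deleting that edge leaves a path with no endpoint in $R$. Otherwise its length is at most $2|R|\leq n-|R|\leq n-\phi(R)$.
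\end{proof}

Call $G$ \emph{good} if it is expanding and $L(G)=|V(G)|-\phi(R(G))$. All three parts of Theorem \ref{thm:main} follow from the next theorem, which we prove in Section \ref{sec:proof}.

\begin{theorem}\label{thm:formula}
If $19.95\leq c\leq \log n$ then $G(n,c/n)$ is good with probability $1-e^{-\Omega(n)}$.
\end{theorem}

\textbf{Proof of part (c) of Theorem \ref{thm:main}:}
Always $L^P_{c,n}\geq L_{c,n}-1$. By Theorem \ref{thm:formula}, \eqref{eq:clusters} and Lemma \ref{lem:upper}(c) with $j=1$, w.h.p.\ no path has more than $L_{c,n}+(32\log n)/c$ vertices.
\qed

\medskip
\textbf{Proof of part (b) of Theorem \ref{thm:main}:}
Let $k=\lceil 2\log n\rceil$, $J=\lceil n/500\rceil$ and $G_j=G-\{1,\dots,j\}$. Deleting a fixed set of at most $J+k\leq n/400$ vertices from $G$ leaves a copy of $G(n',c'/n')$ with $19.95\leq c'\leq \log n'$. So by Theorem \ref{thm:formula} and \eqref{eq:clusters}, with probability at least $1-n^{k+1}e^{-\Omega(n)}-O(n^{-2})=1-o(1)$ the following hold for all $0\leq j\leq J$:
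\begin{itemize}
\item[(i)] $G_j-Y$ is good for every set $Y$ of at most $k$ vertices;
\item[(ii)] every cluster of $G_j$ has at most $k/2$ vertices.
\end{itemize}
By Lemma \ref{lem:R}(c), every good graph $H$ has a vertex $y$ whose deletion does not change $\phi(R(H))$. If $H-y$ is good as well then $L(H-y)=L(H)-1$. By (i) we can repeat this step $k$ times starting from $G_j$, so $G$ has cycles of all lengths in $[L(G_j)-k,L(G_j)]$.

For $j<J$, a longest cycle of $G_j$ contains a path of $G_{j+1}$ on $L(G_j)-1$ vertices. Hence (ii) and Lemma \ref{lem:upper}(c) give $L(G_j)-k\leq L(G_{j+1})+1$. The above intervals therefore cover all the integers in $[L(G_J),L(G)]$. Finally, $L(G_J)\leq 0.998n$ and $L(G)\geq n-|R|\geq 0.9999n$.
\qed

\section{The scaling limit}\label{sec:limit}
In this section $c\geq 20$ is constant and $G\sim G(n,c/n)$. We first treat the expectation of $L_{c,n}$ and then prove concentration.

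\begin{lemma}\label{lem:mean}
The limit $f(c)=\lim_{n\to\infty}\E L_{c,n}/n$ exists and is continuous on $[20,\infty)$.
\end{lemma}
\begin{proof}
Fix $k\geq1$. For a vertex $v$ let $S_k(v)$ be the union of the linked critical sets of size at most $k$ that contain $v$. Put $\phi_k(v)=\phi(S_k(v))/|S_k(v)|$, or $\phi_k(v)=0$ if there is no such set. Then $\phi_k(v)\in[0,1]$, and it is determined by the ball of radius $2k$ around $v$. By Lemma \ref{lem:tools}(c),
$$1-\E\phi_k(1)\to f_k(c):=\sum_T a_T\,\pi_c(T).$$
Here $T$ runs over the finite rooted trees of depth at most $2k$, the numbers $a_T\in[0,1]$ do not depend on $c$, and $\pi_c$ is the law of the first $2k$ generations of the Galton--Watson tree. Each $\pi_c(T)$ is continuous in $c$ and these probabilities sum to $1$, so $f_k$ is continuous by Scheff\'e's lemma.

Suppose that $G$ is good. Every linked critical set of size at most $k$ lies in a cluster, and every cluster is linked and critical. So $S_k(v)$ is empty for $v\notin R$, and it is the cluster of $v$ whenever that cluster has at most $k$ vertices. By Lemma \ref{lem:upper}(a), $L(G)$ differs from $\sum_v(1-\phi_k(v))$ by at most the number of vertices in larger clusters. Theorem \ref{thm:formula} and Lemma \ref{lem:random} now give
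$$\limsup_{n\to\infty}\big|\E L_{c,n}/n-f_k(c)\big|\leq \sum_{s>k}se^{-5s}.$$
The right side does not depend on $c$ and tends to $0$ as $k\to\infty$. Hence $f(c)$ exists and $f_k\to f$ uniformly on $[20,\infty)$.
\end{proof}

\textbf{Proof of part (a) of Theorem \ref{thm:main}:}
Extend $f$ by setting $f(c)=f(20)$ for $c<20$. Let $k=\lceil 2\log n\rceil$, and let $g(G)\in[0,n]$ be the maximum, over all path systems, of the number of covered vertices minus $k$ times the number of paths. Removing a vertex from a path system increases the number of paths by at most one. So changing the edges at one vertex changes $g$ by at most $k+1$, and Lemma \ref{lem:tools}(b) gives $|g(G)-\E g(G)|\leq n^{2/3}$ with probability $1-O(n^{-3})$.

By Theorem \ref{thm:formula}, \eqref{eq:clusters} and Lemma \ref{lem:upper}(c), we have $L(G)-k\leq g(G)\leq L(G)$ with probability $1-O(n^{-3})$. It follows that $|\E L_{c,n}-\E g(G)|\leq k+1$, and that $|L_{c,n}-\E L_{c,n}|\leq 2n^{2/3}$ with probability $1-O(n^{-3})$. Lemma \ref{lem:mean} and the Borel--Cantelli lemma complete the proof.
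\qed

\section{Proof of Theorem \ref{thm:formula}}\label{sec:proof}
Let $G$ be a graph on $[n]$ and $R=R(G)$. A \emph{tour} is a cycle of the complete graph on $[n]$ that has length $n-\phi(R)$, contains every vertex outside $R$, and whose edges that meet $R$ all belong to $G$. Note that the set of tours is determined by $R$ and the edges of $G$ that meet $R$. An edge of a tour is \emph{fake} if it is not in $G$. Let $\mu(G)$ be the least number of fake edges in a tour, with $\mu(G)=\infty$ if there is no tour, and call the tours with $\mu(G)$ fake edges \emph{optimal}.

An expanding graph has a tour: take a path system attaining $\phi(R)$, add the uncovered vertices outside $R$ as one-vertex paths, and join the paths cyclically. If moreover $\mu(G)=0$ then $G$ is good, by Lemma \ref{lem:upper}(b). So it suffices to prove that $\Pr(\mu(G)>0)=e^{-\Omega(n)}$.

\subsection{Boosters and frozen edges}
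A \emph{booster} is a fake edge of some optimal tour. An edge of $G$ is \emph{frozen} if it lies on every optimal tour.

\begin{lemma}\label{lem:posa}
If $G$ is expanding and $\mu(G)>0$, then $G$ has at least $0.0369n^2$ boosters and at most $0.729n$ frozen edges.
\end{lemma}
\begin{proof}
Let $uv$ be any booster and let $P$ be a path from $u$ to $v$ such that $P+uv$ is an optimal tour. We rotate $P$, keeping $u$ fixed and using only pivots outside $N[R]$.

In detail, let $Q$ be a path from $u$ to $x$ such that $Q+ux$ is an optimal tour and $ux$ is fake. Let $y\notin N[R]$ be a neighbor of $x$ in $G$ other than its predecessor on $Q$. Then $y$ lies on $Q$ and $y\neq u$. If $z$ is the successor of $y$ on $Q$, the \emph{rotation} with pivot $y$ produces the path $Q'=Q+xy-yz$ from $u$ to $z$. We have $z\notin R$, since otherwise $yz$ would be an edge of $G$ and $y$ would be in $N[R]$. Also $u\notin R$, because $ux$ is fake. So $Q'+uz$ is a tour. As $Q'$ has at most $\mu(G)-1$ fake edges, this tour is optimal and $uz$ is fake.

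Let $S$ consist of $v$ and the last vertices of all the paths obtained from $P$ by sequences of rotations. Then $S\cap R=\emptyset$ and $ux$ is a booster for every $x\in S$. Following P\'osa, we claim that every $y\in N(S)\setminus N[R]$ is next to a vertex of $S$ on $P$. Suppose that some such $y$ is not. Every edge removed by a rotation meets $S$, so $y$ has the same neighbors on all our paths. Choose $x\in S$ adjacent to $y$ in $G$, and one of our paths that ends at $x$. The successor of $y$ on this path is either $x$ or the new endpoint after the rotation with pivot $y$. In both cases it lies in $S$, a contradiction.

Since $v$ has only one neighbor on $P$, the claim gives $|N[S]\setminus N[R]|\leq 3|S|-1$. Hence $|S|>0.2719n$ by Lemma \ref{lem:R}(b). We have shown that a vertex that lies in a booster lies in more than $0.2719n$ of them. So there are more than $0.2719n$ such vertices, and at least $(0.2719n)^2/2\geq 0.0369n^2$ boosters.

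Every vertex lies in at most two frozen edges. Let $T$ be the set of vertices that lie in at most one. Take $x\in S$ and one of our paths $Q$ that ends at $x$. Then $x\in T$, as $ux$ is fake. Every pivot $y$ available for $Q$ is in $T$ too, because its edge $yz$ on the optimal tour $Q+ux$ is missing from the optimal tour $Q'+uz$. Thus $T$ contains all of $N[\{x\}]\setminus N[R]$, except possibly the predecessor of $x$ on $Q$. For $S'\subseteq S$ of size $\lfloor 0.2719n\rfloor$, Lemma \ref{lem:R}(b) gives
$$|T|\geq |N[S']\setminus N[R]|-|S'|\geq 2|S'|.$$
So there are at most $(2n-|T|)/2\leq n-|S'|\leq 0.729n$ frozen edges.
\end{proof}

\subsection{Adding or deleting one edge}
Now let $G\sim G(n,c/n)$, $19.95\leq c\leq\log n$. Call a pair $xy$ \emph{neutral} if the graphs $G+xy$ and $G-xy$, one of which is $G$, have the same set $R$ and the same value of $\mu$. Let
$$Z=\sum_{xy\text{ neutral}}\big(\mathbb{I}(xy\in E(G))-p\big).$$
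The event that $xy$ is neutral and $\mu(G)>0$ is determined by the pairs other than $xy$. It is therefore independent of the event $xy\in E(G)$, and summing over all pairs gives
\begin{equation}\label{eq:identity}
\E\big(Z\cdot\mathbb{I}(\mu(G)>0)\big)=0.
\end{equation}

Let $\mathcal{E}$ be the event that (P1)--(P3) hold, and suppose that $\mathcal{E}$ occurs and $\mu(G)>0$. No booster is neutral. Indeed, a booster does not meet $R$, so adding it either changes $R$, or preserves the set of tours and lowers $\mu$. On the other hand, let $W$ be as in Lemma \ref{lem:R}(c). An edge of $G$ that is neither frozen nor contained in $W$ is neutral, because its deletion preserves $R$ and the set of tours, and some optimal tour avoids it. By Lemma \ref{lem:posa} and (P2), the pairs that are not neutral comprise at least $0.0369n^2$ non-edges and at most $0.729n+\epsilon cn$ edges. Subtracting their terms from the sum over all pairs and using (P3), we get
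\begin{align*}
Z&\geq \Big(|E(G)|-p\binom n2\Big)+0.0369n^2p-(0.729n+\epsilon cn)\\
&\geq (0.0367c-0.729)n\geq 0.003n.
\end{align*}
For every graph we have $Z\geq -p\binom n2\geq -cn/2$. Hence \eqref{eq:identity} implies
$$0.003n\cdot\Pr(\mathcal{E}\text{ and }\mu(G)>0)\leq (cn/2)\Pr(\neg\mathcal{E}).$$
By Lemma \ref{lem:random}, $\Pr(\mu(G)>0)\leq (200c+1)\Pr(\neg\mathcal{E})=e^{-\Omega(n)}$, as required.
\qed

\section{Concluding Remarks}
The proof of Theorem \ref{thm:formula} comes down to one inequality. Suppose that the sets of size up to $\alpha n$, apart from very small ones, have more than twice as many neighbors as elements. Ignoring terms of order $\epsilon$, the boosters contribute $c\alpha^2n/2$ to $Z$ and the frozen edges cost at most $(1-\alpha)n$, so we need $c\alpha^2/2>1-\alpha$. At $c=20$ the first moment method gives $\alpha=0.272$, which is just enough. To reach substantially smaller $c$ in this way one would need more boosters or a better bound on the number of frozen edges. To our knowledge, it remains open whether $L_{c,n}/n$ converges for every $c>1$.

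\appendix
\section{Proof of Lemma \ref{lem:random}}\label{sec:app}
\begin{proof}
(P1) Let $q_s$ be the probability that some set $S$ of size $s=\sigma n$ has $|N(S)|\leq 2s$. First let $\epsilon\leq\sigma\leq 0.03$. Choosing $S$ and $N(S)$, and using $\sum_{t\leq 2s}(cs)^t/t!\leq (c/2)^{2s}e^{2s}$, we get
$$q_s\leq \binom ns\sum_{t\leq 2s}\binom nt(sp)^t(1-p)^{s(n-3s)}\leq \Big(10^4e\,(ec/2)^2e^{-0.91c}\Big)^s\leq 2^{-s},$$
since the base decreases with $c$ and is less than $0.27$ at $c=19.95$.

Now let $0.03\leq\sigma\leq 0.272$. A set $S$ as above gives a partition of $[n]$ into parts of sizes $s$, $2s$ and $n-3s$ with no edge between the first and the last. Hence $q_s\leq e^{nh(\sigma)}$, where
$$h(\sigma)=-\sigma\log\sigma-2\sigma\log(2\sigma)-(1-3\sigma)\log(1-3\sigma)-19.95\,\sigma(1-3\sigma).$$
On this interval $\sigma(1-3\sigma)\geq 0.0273$, so $h''(\sigma)=119.7-3/(\sigma(1-3\sigma))>0$. At its endpoints, $h(0.03)<0.36-0.54$ and $h(0.272)<0.9969-0.9984$. By convexity $h<-0.001$ on the whole interval. Summing $q_s$ over both ranges gives $e^{-\Omega(n)}$.

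(P2) With $m=\lfloor 3\epsilon n\rfloor$ and $t=\lceil \epsilon cn\rceil$, the probability of failure is at most
$$\binom nm\Big(\frac{em^2p}{2t}\Big)^t\leq \Big(\frac{e}{3\epsilon}\Big)^{3\epsilon n}(4.5e\epsilon)^{\epsilon cn}\leq 10^{(12-2c)\epsilon n}.$$

(P3) By Lemma \ref{lem:tools}(a) the probability of failure is at most $e^{-\epsilon^2cn}$.

Finally, let $S$ be a linked critical set of size $s$, where $1\leq s\leq \epsilon n$. Then $\df(S)>0$, so $N[S]$ has some size $t\leq 3s$. This set spans a tree, and $S$ has no neighbor outside it. By Cayley's formula the expected number of such sets $S$ is at most
\begin{align*}
\sum_{t=s}^{3s}\binom nt 2^t\,t^{t-2}p^{t-1}(1-p)^{s(n-3s)}&\leq \frac nc\sum_{t=s}^{3s}(2ec)^te^{-0.99cs}\\
&\leq n\big((2ec)^3e^{-0.99c}\big)^s\leq ne^{-cs/4},
\end{align*}
where the last step uses $3\log(2ec)\leq 0.74c$ for $c\geq 19.95$.
\end{proof}

\end{document}
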